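\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\m}{\mathbf m}
\newcommand{\e}{\mathbf e}
\newcommand{\R}{\mathcal R}
\renewcommand{\P}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\init}{{\mathrm{init}}}
\newcommand{\out}{{\mathrm{out}}}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title{Homogenization of the harmonic map heat flow:\\ selection of the motion of point singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the harmonic map heat flow into the sphere in a three-dimensional layered medium, for axially symmetric data with finitely many point singularities. The layers may be at rest or in motion, and solutions are defined by removing a vanishingly thin tube around the axis. The homogenized problem has infinitely many weak solutions, and we determine which of them is the limit. We prove that a singularity cannot enter a layer with a larger coefficient, however small the jump, so that in the limit the singularities travel with the layers. We also prove that, for data with conformal tangent maps, the homogenized problem has exactly one solution with given singular trajectories. Consequently, every smooth motion of the singularities is selected by some family of coefficients that converges uniformly to a constant. The results hold on arbitrary time intervals and require no smallness of the data.
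\end{abstract}

\section{Introduction}

The relaxation of the magnetization $\m:\Omega\times[0,T]\to\mathbb S^2$ in a ferromagnet is described by the damping part of the Landau--Lifshitz equation,
\begin{equation}\label{eq:LL}
\partial_t\m=-\m\times(\m\times\mathbf H),\qquad
\mathbf H=\nabla\cdot(A\nabla\m)-W'(m_3)\e_3 .
\end{equation}
Here $A$ is the exchange coefficient, and $W\in C^2([-1,1])$ accounts for an applied field and an anisotropy along $\e_3$. When $A=I$ and $W=0$, this is the harmonic map heat flow. In three dimensions, maps of finite energy can have point singularities, which in micromagnetics are called Bloch points.

In this paper $A=a^\eps I$, where $a^\eps$ is piecewise constant on layers of thickness at most $\eps$, perpendicular to $\e_3$. The basic example is a periodic stack of two materials. We also allow the layers to move, as in a medium that is modulated in both space and time. The question is what happens to a solution with Bloch points as $\eps\to0$.

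The difficulty is that the limiting equation does not determine its solution. Coron \cite{Cor} showed this by taking as initial datum a harmonic map whose singularity is not in force balance. The flow that stays at rest is then a weak solution, and so is the flow of Chen and Struwe \cite{CS}, which moves. Further examples are found in \cite{AS,BCGS}. Under axial symmetry, non-uniqueness has been traced to point singularities in \cite{BDP}. Pisante \cite{Pis} constructed flows with a prescribed singular set, and Bertsch and Primi \cite{BP} showed that the speed of a singular travelling wave is not unique.

Earlier work on homogenization does not resolve this ambiguity. Minimizers are treated by $\Gamma$-convergence in \cite{AD}. For the dynamics, including the precession term, it is shown in \cite{ABMN} that a subsequence converges to \emph{some} weak solution of the homogenized equation. Results that identify the limit, such as \cite{CLS}, concern regular solutions. Partial regularity of harmonic maps across an interface is studied in \cite{LW}. In the physics literature it is known that Bloch points are pinned by a numerical mesh \cite{Thi} and by the atomic lattice \cite{KT}, and one way of regularizing them in simulations is to remove a thin tube around the axis of a wire \cite{DeR}. We use this regularization to single out solutions for fixed $\eps$.

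The main result of this paper identifies the homogenization limit for axially symmetric data with finitely many Bloch points. The limit is the solution whose Bloch points are carried by the layers, and we prove that there is only one such solution. Since the jumps of $a^\eps$ may tend to zero, every smooth motion of the Bloch points is obtained from coefficients that converge uniformly to one. Hence no rule that picks one weak solution of the harmonic map heat flow is compatible with all such approximations. To our knowledge, both the identification of the limit and the uniqueness theorem are new.

The reason is a logarithmic divergence. Formally, an interface exerts a force equal to the jump of the coefficient times an integral of $|\nabla\m|^2$ over the interface, and this integral is infinite when a Bloch point lies on the interface. We turn this observation into an explicit supersolution. It is a conformal cone whose parameter varies slowly with the logarithm of the radius, together with an angular corrector. The use of barriers made from conformal maps goes back to \cite{CD,Gro}.

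Our proofs depend on the comparison principle. They do not cover the precession term, data without symmetry, smooth coefficients, or the Ginzburg--Landau approximation in place of the thin tube.

The paper is organized as follows. Section~\ref{sec:prelim} contains notation and basic identities. In Section~\ref{sec:main} we state the results and reduce them to three steps. Section~\ref{sec:hom} derives the homogenized equation, Section~\ref{sec:barrier} constructs the barriers, and Section~\ref{sec:stab} proves uniqueness. In Section~\ref{sec:order} we show that the thin tube alone does not hold a Bloch point in place.

\section{Preliminaries}\label{sec:prelim}

We write $x=(x',z)$, and $(r,\theta)$ for polar coordinates of $x'$. The problems are set on
\[
\Omega=\{r<1,\ |z|<1\},\qquad \Omega_\kappa=\Omega\cap\{r>\kappa\},\quad 0<\kappa<\tfrac12 .
\]
The final time $T$ is arbitrary but fixed. Primes on $\nabla$ and $\Delta$ refer to $x'$, and $f\simeq g$ means $cg\le f\le Cg$ with positive constants.

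\subsection{Axially symmetric solutions.}
We consider maps
\[
\m=(\sin h\cos\theta,\ \sin h\sin\theta,\ \cos h),\qquad h=h(r,z,t)\in[0,\pi].
\]
If $A=\operatorname{diag}(a,a,\tilde a)$ depends only on $(z,t)$, then \eqref{eq:LL} is equivalent, for $r>0$, to
\begin{equation}\label{eq:h}
\R[h]:=h_t-\nabla\cdot(A\nabla h)+a\,\frac{\sin 2h}{2r^2}-F(h)=0,\qquad F(h)=W'(\cos h)\sin h .
\end{equation}
The number $G=\sup|W'|+\sup|W''|$ is a Lipschitz constant for $F$. The substitution $h\mapsto\pi-h$ preserves the form of \eqref{eq:h}, and so does $z\mapsto-z$.

We say that $h$ is a \emph{finite energy solution} if it solves \eqref{eq:h} weakly for $r>0$ and
\begin{equation}\label{eq:energy}
\sup_{t\le T}\int\Big(|\nabla h|^2+\frac{\sin^2h}{r^2}\Big)dx+\int_0^T\!\!\int h_t^2\,dx\,dt<\infty .
\end{equation}
The axis has zero $H^1$-capacity. Multiplying test functions by logarithmic cutoffs therefore shows that $\m$ is then a weak solution of \eqref{eq:LL} in all of $\Omega$.

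On $\Omega_\kappa$ we impose the natural condition $h_r=0$ at $r=\kappa$. A piecewise smooth Lipschitz function $H$ is a weak supersolution of this problem if $\R[H]\ge0$ as a measure and $H_r\le0$ at $r=\kappa$. The minimum of two supersolutions is a supersolution, by Kato's inequality. Since the nonlinearity is Lipschitz on $\Omega_\kappa$, the usual comparison principle holds there. On $\Omega$ we use the following version.

\begin{lemma}\label{lem:comp}
Let $A=I$. Consider $\Omega$, or a ball whose center moves smoothly along the axis. Let $h$ be a subsolution and $H$ a supersolution for $r>0$, both with values in $[0,\pi]$ and with first derivatives in $L^2$ on each set $\{r>s\}$. Suppose that $h\le H$ on the parabolic boundary and that, for some $r_0>0$,
\begin{equation}\label{eq:sep}
\min(h,\pi-H)\le\pi/4\qquad\text{wherever $h>H$ and $r<r_0$.}
\end{equation}
Then $h\le H$.
\end{lemma}

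\begin{proof}
Let $v=(h-H)_+$. Where $v>0$ and $r<r_0$, the two functions lie together in $[0,\pi/4]$ or in $[3\pi/4,\pi]$, so that $\sin2h\ge\sin2H$. We test with $\chi^2v$, where $\chi(r)$ vanishes near the axis, and obtain
\[
\frac{d}{dt}\int\chi^2v^2\le C\int\chi^2v^2+C\int|\nabla\chi|^2 .
\]
Now apply Gr\"onwall's inequality, and let $\chi\uparrow1$ with $\int|\nabla\chi|^2\to0$.
\end{proof}

\subsection{Useful identities.}
Let $A=aI$ and $\psi=\log\tan(h/2)$. Then $\nabla h=\sin h\,\nabla\psi$ and
\begin{equation}\label{eq:P}
\R[h]=\sin h\,\big(\P[\psi]-W'(\cos h)\big),\qquad
\P[\psi]=\psi_t-\nabla\cdot(a\nabla\psi)-a\cos h\,\big(|\nabla\psi|^2-r^{-2}\big).
\end{equation}
Let $\rho$ be the radius and $\varphi$ the polar angle about a point of the axis, which we take as the origin. Then
\begin{equation}\label{eq:tan}
\tan\frac\varphi2=\frac r{\rho+z}=\frac{\rho-z}r\simeq\frac{r\rho}{z_+^2+r^2}.
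\end{equation}
The function $\psi_0=\log\tan(\varphi/2)$ satisfies
\[
\Delta\psi_0=0,\qquad \nabla\psi_0=\frac1r(\cos\varphi\,\e_r-\sin\varphi\,\e_3),\qquad \nabla\psi_0\cdot\nabla\rho=0 .
\]
In particular $\partial_z\psi_0=-1/\rho$. For $A=I$ and $W=0$ it follows that the \emph{cones}
\begin{equation}\label{eq:cone}
h_\sigma=2\arctan\big(e^\sigma\tan(\varphi/2)\big),\qquad\sigma\in\mathbb R,
\end{equation}
are time-independent solutions. The cone $h_0=\varphi$ is the map $x/|x|$.

\section{Main results}\label{sec:main}

Let $h^{\eps,\kappa}$ be the solution of
\begin{equation}\label{eq:prob}
\begin{aligned}
\R[h]&=0\quad\text{in }\Omega_\kappa,\text{ with }A=a^\eps I,\qquad & h_r&=0\quad\text{at }r=\kappa,\\
h&=h_\init\quad\text{on }\partial\Omega, & h&=h_\init\quad\text{at }t=0,
\end{aligned}
\end{equation}
extended by zero to $r<\kappa$. By a \emph{core limit} $h^\eps$ we mean any limit of $h^{\eps,\kappa}$ in $C([0,T];L^2(\Omega))$ along a sequence $\kappa\to0$. We make the following assumptions.

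\begin{itemize}
\item[(A1)] The motion of the layers is given by a smooth function $X(y,t)$ with $X_y>0$, $X(y,0)=y$, and $X(y,t)=y$ for $|y|\ge1$. With $\xi(\cdot,t)$ the inverse of $X(\cdot,t)$, the coefficient is $a^\eps(z,t)=b^\eps(\xi(z,t))$.

\item[(A2)] The function $b^\eps$ is a step function with locally finitely many jumps, and $0<a_{\min}\le b^\eps\le a_{\max}$. Every open interval of length $\eps$ contains an upward and a downward jump. There are constants $\bar a,a_*$ such that $b^\eps\rightharpoonup\bar a$ and $1/b^\eps\rightharpoonup1/a_*$ weakly-$*$ as $\eps\to0$.

\item[(A3)] The initial map is in $H^1(\Omega)$ and is smooth on $\overline\Omega$ except at $N\ge1$ points $z_j\e_3$, with $-1<z_1<\dots<z_N<1$. Let $S=\{z_1,\dots,z_N\}$ and $\varrho=\min_j|x-z_j\e_3|$. The components of $[-1,1]\setminus S$ are alternately \emph{north} and \emph{south} intervals, and
\[
\tan\frac{h_\init}2\simeq\frac r\varrho\quad\text{for $z$ in a north interval},\qquad
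\cot\frac{h_\init}2\simeq\frac r\varrho\quad\text{for $z$ in a south interval}.
\]

\item[(A4)] For each $j$, the quotient $\tan(h_\init/2)/\tan(\varphi_j/2)$ has a limit as $x\to z_j\e_3$. Here $\varphi_j$ is the polar angle about this point in the coordinates $(x',z\sqrt{\bar a/a_*})$, measured from the direction of the adjacent north interval.
\end{itemize}

Assumption (A4) says that each initial singularity is asymptotic to one of the cones \eqref{eq:cone} for the homogenized medium. The parameter $\sigma$ is arbitrary. We need (A4) only for uniqueness.

The \emph{homogenized problem} is \eqref{eq:h} in $\Omega$ with
\[
A=A^H:=\operatorname{diag}(\bar a,\bar a,a_*),
\]
and with initial and boundary values $h_\init$. The trajectories of the layers through the initial singularities form the set
\[
\Gamma=\{(z_j(t)\e_3,t):\ 0\le t\le T,\ 1\le j\le N\},\qquad z_j(t)=X(z_j,t).
\]
A \emph{$\Gamma$-solution} is a finite energy solution of the homogenized problem, with values in $[0,\pi]$, that is continuous on $(\overline\Omega\times[0,T])\setminus\Gamma$. On the axis such a solution equals $0$ on one side of each curve and $\pi$ on the other. Its set of discontinuities is therefore exactly $\Gamma$.

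\begin{theorem}\label{thm:main}
Assume (A1)--(A3).
\begin{itemize}
\item[(i)] Core limits $h^\eps$ exist, and they are finite energy solutions for $A=a^\eps I$. For small $\eps$ and $\dist(\xi(z,t),S)\ge2\eps$,
\begin{equation}\label{eq:mainest}
\frac{Cr}{\dist(\xi(z,t),S)^2}\ \ge\
\begin{cases}
\tan(h^\eps/2)&\text{if $\xi(z,t)$ is in a north interval},\\
\cot(h^\eps/2)&\text{if $\xi(z,t)$ is in a south interval}.
\end{cases}
\end{equation}
The constant $C$ does not depend on $\eps$ or on the sizes of the jumps.

\item[(ii)] Every sequence of core limits with $\eps\to0$ has a subsequence that converges in $C([0,T];L^2(\Omega))$ to a $\Gamma$-solution.

\item[(iii)] If (A4) also holds, there is exactly one $\Gamma$-solution, and the whole family $h^\eps$ converges to it.
\end{itemize}
\end{theorem}

For a fixed periodic stack of two materials we have $X(y,t)=y$. The Bloch points then stay within $2\eps$ of their initial positions. This is true for any applied field, and neighboring points of opposite degree do not annihilate. Since there is no lower bound on the jumps, we also get the following.

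\begin{corollary}\label{cor:any}
Let $h_\init$ satisfy (A3) and (A4) with $\bar a=a_*=1$. Let $-1<z_1(t)<\dots<z_N(t)<1$ be any smooth curves with $z_j(0)=z_j$. Then the problem with $A=I$ has exactly one finite energy solution in $[0,\pi]$ that is continuous away from these curves. It is the limit of the core limits for a family of coefficients with $|a^\eps-1|\le\eps$.
\end{corollary}

\begin{proof}
Let $X$ be the flow of a smooth velocity field that is supported in $|z|<1$ and equals $\dot z_j(t)$ at $z_j(t)$. Take $b^\eps(y)=1+\eps\sgn\sin(4\pi y/\eps)$ and apply Theorem~\ref{thm:main}.
\end{proof}

The selection is made by the layers and not by the tube, as the next result shows.

\begin{proposition}\label{prop:order}
Assume (A2), and let $W=0$ and $X(y,t)=y$. Let $h_\init=h_\sigma$ with $\sigma\ne0$, in the coordinates $(x',z\sqrt{\bar a/a_*})$. If first $\kappa\to0$ and then $\eps\to0$, the limit of $h^{\eps,\kappa}$ is $h_\sigma$ for all $t$. If first $\eps\to0$ and then $\kappa\to0$, no limit point is equal to $h_\sigma$ on an interval $[0,\tau]$ with $\tau>0$.
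\end{proposition}

Thus a fixed stack of layers selects the solution at rest in Coron's example.

\subsection{Proof of Theorem 3.1.}
By Lemma~\ref{lem:energy}, core limits exist and satisfy \eqref{eq:energy} uniformly in $\eps$.

Consider a north interval. By (A2) there is an upward jump $p_-$ of $b^\eps$ inside it and within $\eps$ of its left end. Likewise there is a downward jump $p_+$ within $\eps$ of its right end. At an end $\pm1$ we take $p_\pm=\pm2$ instead. For small $\eps$ the length of $J=(p_-,p_+)$ is bounded below. If $\xi$ lies in the north interval and $\dist(\xi,S)\ge2\eps$, then $\xi\in J$ and $\dist(\xi,\partial J)\ge\frac12\dist(\xi,S)$. Theorem~\ref{thm:block} now gives \eqref{eq:mainest} when $\kappa\to0$. For south intervals we replace $h$ by $\pi-h$. This proves (i).

By Lemma~\ref{lem:hom}, a subsequence of $h^\eps$ converges to a finite energy solution $h$ of the homogenized problem. Away from the axis, $h$ is continuous up to the parabolic boundary by linear parabolic theory \cite{LSU}. It inherits \eqref{eq:mainest} for all $\xi\notin S$, so it is also continuous at the points of the axis that are not on $\Gamma$. This proves (ii).

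Part (iii) follows from (ii) and Theorem~\ref{thm:unique}. \qed

\section{Homogenization}\label{sec:hom}

In this section we obtain the limiting equation away from the axis. No information about the singularities is used.

\begin{lemma}\label{lem:energy}
Problem \eqref{eq:prob} has a unique solution. It takes values in $[0,\pi]$ and satisfies \eqref{eq:energy} on $\Omega_\kappa$, uniformly in $\eps$ and $\kappa$. The family $h^{\eps,\kappa}$ is precompact in $C([0,T];L^2(\Omega))$, and every core limit is a finite energy solution with data $h_\init$.
\end{lemma}

\begin{proof}
The function $k(x',y,t)=h(x',X(y,t),t)$ satisfies
\[
X_yk_t-X_tk_y=X_yb^\eps\Big(\Delta'k-\frac{\sin2k}{2r^2}\Big)+\partial_y\Big(\frac{b^\eps}{X_y}k_y\Big)+X_yF(k).
\]
The coefficients are Lipschitz in $t$, uniformly in $\eps$, and the nonlinearity is Lipschitz on $\Omega_\kappa$. Existence and uniqueness follow by the Galerkin method. The constants $0$ and $\pi$ solve the equation, so $0\le k\le\pi$.

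Let $\chi(r)$ be a cutoff that vanishes for $r\le\frac12$ and has $\chi(1)=1$. The function $k_t-\chi\,\partial_t[h_\init(x',X(y,t))]$ vanishes on $\partial\Omega$. Testing with it gives
\[
E'+c\|k_t\|_{L^2}^2\le C(1+E),\qquad
E=\frac12\int_{\Omega_\kappa}X_yb^\eps\Big(|\nabla'k|^2+\frac{\sin^2k}{r^2}\Big)+\frac{b^\eps}{X_y}k_y^2 .
\]
This proves the uniform bound. Compactness follows from the Aubin--Lions lemma on each $\Omega_s$, together with $0\le h\le\pi$. For fixed $\eps$ the equation is linear in the derivatives, so it passes to the limit in $\{r>0\}$.
\end{proof}

\begin{lemma}\label{lem:hom}
The core limits $h^\eps$ are precompact in $C([0,T];L^2(\Omega))$. Every limit point as $\eps\to0$ is a finite energy solution of the homogenized problem. For fixed $\kappa$, the functions $h^{\eps,\kappa}$ converge as $\eps\to0$ to the solution of \eqref{eq:prob} with $A=A^H$.
\end{lemma}

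\begin{proof}
Compactness follows from Lemma~\ref{lem:energy}. Let $h^\eps\to h$. We use the oscillating test functions of Murat and Tartar \cite{MT}. For smooth $u$ with compact support in $\Omega\cap\{r>0\}$, set
\[
u^\eps=u+\chi^\eps u_z,\qquad\chi^\eps(z,t)=\int_0^z\Big(\frac{a_*}{a^\eps(s,t)}-1\Big)ds .
\]
By (A1) and (A2), $\chi^\eps\to0$ uniformly and $a^\eps\rightharpoonup\bar a$. Since $a^\eps u^\eps_z=a_*u_z+a^\eps\chi^\eps u_{zz}$,
\[
\iint a^\eps\nabla h^\eps\cdot\nabla u^\eps=\iint\big(a_*h^\eps_zu_z-a^\eps h^\eps\Delta'u\big)+o(1)\ \longrightarrow\ \iint A^H\nabla h\cdot\nabla u .
\]
Moreover $h^\eps_t\rightharpoonup h_t$, $a^\eps\sin2h^\eps\rightharpoonup\bar a\sin2h$ and $F(h^\eps)\to F(h)$. This gives the homogenized equation.

For fixed $\kappa$, the same calculation applies to test functions that vanish near $\partial\Omega$ and have $u_r=0$ at $r=\kappa$. These are dense in the space of test functions, and the limiting problem has a unique solution.
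\end{proof}

\section{Barrier estimates}\label{sec:barrier}

In this section we fix one step function $b$ with $a_{\min}\le b\le a_{\max}$, and let $a=b\circ\xi$ and $A=aI$. We write $h^\kappa$ for the solution of \eqref{eq:prob}.

Let $J=(p_-,p_+)\subset(-2,2)$ be an interval of length at least $L_0>0$, such that $\overline J\cap[-1,1]$ lies in a north interval. The signed distance to its moving endpoints is
\[
d(z,t)=\min\big(z-X(p_-,t),\ X(p_+,t)-z\big).
\]
We call a constant \emph{uniform} if it depends only on $a_{\min}$, $a_{\max}$, $X$, $W$, $T$, $h_\init$ and $L_0$.

\begin{theorem}\label{thm:block}
Suppose that each endpoint of $J$ is either $\pm2$, or a jump point of $b$ in $(-1,1)$ at which $b$ is larger on the side of $J$. Then there are a uniform constant $C$ and a number $\kappa_0>0$ such that, for $\kappa\le\kappa_0$,
\[
h^\kappa\le2\arctan\frac{Cr}{d^2}+\Big(\frac\kappa r\Big)^{1/2}\qquad\text{wherever }d>0 .
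\]
\end{theorem}

In other words, no Bloch point passes an interface toward the side where the coefficient is larger. The number $\kappa_0$ is not uniform.

The supersolution has three parts. An outer part is used along $J$, an inner part near each interface, and a correction enforces the boundary condition at $r=\kappa$.

\subsection{Outer barrier.}
The first lemma does not require jumps at the endpoints.

\begin{lemma}\label{lem:outer}
There are a uniform constant $\Lambda\ge G+1$ and a function $H_\out=2\arctan y_\out$ such that
\begin{equation}\label{eq:outer}
\R[H_\out]\ge\sin H_\out\quad\text{for }r>0,\qquad y_\out\simeq\frac r{d_+^2+r^2},
\end{equation}
with uniform constants. Moreover $H_\out\ge h_\init$ on $\partial\Omega$ and at $t=0$. Its logarithm $\psi_\out=\log y_\out$ satisfies $r\partial_r\psi_\out\le1$ everywhere, and $r\partial_r\psi_\out=-1$ where $d\le0$.
\end{lemma}

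\begin{proof}
Let $Z(y)=\int_{p_-}^yb^{-1}$ and $k=\pi/Z(p_+)$. Define
\[
\Phi(z,t)=\sin^2\big(kZ(\xi(z,t))\big)\quad\text{for }\xi\in J,\qquad\Phi=0\quad\text{otherwise}.
\]
Then $\Phi\simeq d_+^2$. The flux $a\Phi_z$ equals $k\xi_z\sin(2kZ)$ for $\xi\in J$ and zero otherwise, so it is continuous. For $\xi\in J$ we have $|\Phi_z|+|\Phi_t|\le C\sqrt\Phi$ and
\[
(a\Phi_z)_z=2k^2\xi_z^2a^{-1}(1-2\Phi)+k\xi_{zz}\sin(2kZ)\ge c-C\sqrt\Phi .
\]
By Young's inequality there is a uniform constant $K$ such that, everywhere,
\[
\Phi_z^2\le2K\Phi,\qquad(a\Phi_z)_z-\Phi_t\ge-K\Phi .
\]
We set
\[
g=\Phi+\tfrac12Kr^2,\qquad y_\out=\frac{e^{\Lambda t}r}{\mu g},\qquad\Lambda=K+G+1 .
\]
Then $|\nabla\psi_\out|^2-r^{-2}=(\Phi_z^2-2K\Phi)/g^2$, and a direct calculation gives
\[
\P[\psi_\out]=\Lambda+\frac{(a\Phi_z)_z-\Phi_t}g+a(1+\cos H_\out)\frac{2K\Phi-\Phi_z^2}{g^2}\ \ge\ G+1 .
\]
Together with \eqref{eq:P} this proves \eqref{eq:outer}.

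By (A3), $\tan(h_\init/2)\le C/r$ everywhere. For $z\in J$ we also have $\tan(h_\init/2)\le Cr/\varrho$, and $g\le C\varrho$ at $t=0$. A small uniform $\mu$ therefore gives the ordering at $t=0$. It also gives the ordering on $\partial\Omega$ for all $t$, because $\Phi\le1$ and $\Phi$ is independent of $t$ at $z=\pm1$. The claims about $r\partial_r\psi_\out=1-Kr^2/g$ are immediate.
\end{proof}

\subsection{Inner barrier.}
Suppose that $p_-$ is a jump point. The point $p_+$ is treated by reflection in $z$. We use coordinates centered at $X(p_-,t)\e_3$. Near the origin $d=z$, and $a=a_\pm$ for $\pm z>0$, with $a_+>a_-$.

Let $\nu=3\sup|X_t|/a_{\min}$. We choose $\rho_0$ so small that $\nu\rho_0\le\frac14$ and that, for all $t$, the ball $\rho\le2\rho_0$ lies in $\Omega$ and meets no other interface. We also require that at $t=0$ this ball contains no Bloch point. For $\kappa\le\rho\le\rho_0$ we define $H_\loc=2\arctan y_\loc$ and $\psi_\loc=\log y_\loc$ by
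\begin{equation}\label{eq:inner}
\begin{gathered}
\psi_\loc=\psi_0+\gamma f(\varphi)+\log Y(\rho)-\nu\rho+\Lambda t,\\
f=-\frac4Le^{L(1-|\cos\varphi|)},\qquad
Y=\beta+\beta\Big(\frac\kappa\rho\Big)^{1/4}+M\Big(\frac\rho{\rho_0}\Big)^\gamma .
\end{gathered}
\end{equation}
The last term of $Y$ makes the cone parameter drift slowly with $\log\rho$. The corrector $f$ balances this drift in each half-space. It has a kink on the interface, and the jump of $a$ compensates for this kink.

\begin{lemma}\label{lem:inner}
For any $M,\beta>0$ there are $L$ and $\gamma\in(0,\frac12]$, independent of $\kappa$, such that
\begin{gather}
\tfrac12e^{\Lambda t}Y\tan\frac\varphi2\le y_\loc\le e^{\Lambda t}Y\tan\frac\varphi2,\qquad
r\partial_r\psi_\loc\le\cos\varphi+\tfrac12,\label{eq:innersize}\\
\R[H_\loc]\ge\sin H_\loc\Big(1+\frac{3a\beta(\kappa/\rho)^{1/4}}{16\rho^2Y}\Big).\label{eq:innersuper}
\end{gather}
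\end{lemma}

\begin{proof}
Note that $\beta\le Y\le2\beta+M$ and $-\frac14\le\rho Y'/Y\le\gamma$. Choose $\varphi_*\in(0,\pi/3]$ with
\[
\tan(\varphi_*/2)\le\min\big(\beta/2,\ e^{-\Lambda T}/(2\beta+M)\big),
\]
and let $L=3/\sin^2\varphi_*$. Then take $\gamma\le\frac12$ so small that
\begin{equation}\label{eq:gamma}
e^{\gamma f}\ge\tfrac23,\qquad\gamma\sup|f'|^2\le1,\qquad a_+(1-4\gamma e^L)\ge a_-(1+4\gamma e^L).
\end{equation}
The first part of \eqref{eq:innersize} follows, since $f\le0$ and $e^{-\nu\rho}\ge\frac34$. It implies that $\cos H_\loc\ge0$ for $\varphi\le\varphi_*$, and that $\cos H_\loc\le0$ for $\varphi\ge\pi-\varphi_*$. The second part follows from $f'\cos\varphi\le0$ and
\[
r\partial_r\psi_\loc=\cos\varphi\,(1+\gamma f'\sin\varphi)+\sin^2\varphi\,(\rho Y'/Y-\nu\rho).
\]

Let $\tilde Y=e^{-\nu\rho}Y$ and $H=H_\loc$. For $z\ne0$,
\[
\P[\psi_\loc]=\Lambda-X_t(p_-,t)\,\partial_z\psi_\loc+\frac{a\gamma}{\rho^2}\big(\Theta-\gamma f'^2\cos H\big)-a\frac{\Delta\tilde Y}{\tilde Y}+a(1-\cos H)\frac{\tilde Y'^2}{\tilde Y^2},
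\]
where
\[
\Theta=-f''-f'\cot\varphi-\frac{2f'\cos H}{\sin\varphi}
=4e^{L(1-|\cos\varphi|)}\big(2|\cos\varphi|+L\sin^2\varphi+2\sgn(z)\cos H\big).
\]
Within an angle $\varphi_*$ of the axis, the last bracket is at least $2|\cos\varphi|\ge1$. Elsewhere it is at least $3-2=1$. Hence $\Theta-\gamma f'^2\cos H\ge3$. Furthermore,
\[
-\frac{\Delta\tilde Y}{\tilde Y}=-\frac{\Delta Y}Y+2\nu\Big(\frac1\rho+\frac{Y'}Y\Big)-\nu^2
\ \ge\ \frac{3\beta(\kappa/\rho)^{1/4}}{16\rho^2Y}-\frac{2\gamma}{\rho^2}+\frac\nu\rho .
\]
Since $|\partial_z\psi_\loc|\le3/\rho$, the term $a\nu/\rho$ absorbs the one that contains $X_t$. This proves \eqref{eq:innersuper} for $z\neq0$.

On the interface, $\partial_zH=-\rho^{-1}(1\mp4\gamma e^L)\sin H$ at $z=0^\pm$. The singular part of $\R[H]$ is therefore
\[
\frac{\sin H}\rho\Big(a_+(1-4\gamma e^L)-a_-(1+4\gamma e^L)\Big)\delta_{z=0},
\]
and it is nonnegative by \eqref{eq:gamma}.
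\end{proof}

\subsection{Proof of Theorem 5.1.}
The parameters are fixed in the order $M$, $R$, $\beta$, $(L,\gamma)$, $\rho_1$, $r_1$, $\kappa_0$. We describe the construction near $p_-$. It is the same near $p_+$, and no inner barrier is needed at an endpoint $\pm2$.

\medskip\noindent\emph{Matching.}
By \eqref{eq:tan} and \eqref{eq:outer}, $y_\out\simeq\rho^{-1}\tan(\varphi/2)$ for $\rho\le\rho_0$. By \eqref{eq:innersize}, for any $\beta$ and $\gamma$,
\[
y_\loc\ge\frac{Mr}{4\rho_0}\quad\text{for }\rho\le\rho_0,\qquad
y_\loc\ge\frac M4\tan\frac\varphi2\quad\text{for }\rho_0/2\le\rho\le\rho_0 .
\]
We choose $M$ so large that $H_\loc\ge h_\init$ at $t=0$, and $H_\loc>H_\out$ for $\rho_0/2\le\rho\le\rho_0$.

Let $R\ge2$ be a large uniform constant, specified below, and set
\[
\beta=\frac{e^{-\Lambda T}}{400(R+1)} .
\]
Take $L$ and $\gamma$ from Lemma~\ref{lem:inner}. Finally, choose $\rho_1<\rho_0/2$ so small that
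\begin{equation}\label{eq:rho1}
Y\le3\beta\quad\text{and}\quad H_\loc<H_\out\qquad\text{for }\kappa\le\rho\le\rho_1 .
\end{equation}

\medskip\noindent\emph{The correction.}
Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,-2]$ and $\zeta=1$ on $[-1,\infty)$. With $D=(R^2\kappa^2+r^2)^{1/2}$, define
\[
w=\eta w_0,\qquad w_0=40\beta e^{\Lambda t}\Big(\frac\kappa r\Big)^{1/2},\qquad\eta=\zeta\Big(\frac dD\Big)\,\zeta\Big(-\frac r{r_1}\Big),
\]
where $r_1\le\rho_1/16$. For small $\kappa$, the support of $\eta$ lies in $\{r\le2r_1,\ d\ge-5r_1\}$. Note that $w$ does not depend on $z$ near any interface, and that $w\le\frac1{10}(\kappa/r)^{1/2}$.

We claim that $H_\loc+w$ is a supersolution for $\rho<\rho_0$, and that $H_\out+w$ is a supersolution outside the balls $\rho\le\rho_1/2$. In what follows, $H=2\arctan y$ denotes either function on its own region.

First we show that $y\le\frac1{10}$ on the support of $\eta$. If $\rho\le\rho_1$, then either $z\ge0$ or $-2D\le z<0$. In both cases $\tan(\varphi/2)\le5D/r\le5(R+1)$, and the bound follows from \eqref{eq:innersize}, \eqref{eq:rho1} and the choice of $\beta$. If $\rho\ge\rho_1/2$, then $d\ge\rho_1/4$. Here $y\le Cr$ with $C$ independent of $r_1$ and $\kappa$, and we fix $r_1$ small enough. It follows that $H+w\le\pi/6$ on the support of $\eta$, so that
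\[
\sin2(H+w)-\sin2H\ge w .
\]

\medskip\noindent\emph{The differential inequality.}
We have $\Delta w=w/(4r^2)+w_0(\eta_{rr}+\eta_{zz})$ and $w_t=\Lambda w+w_0\eta_t$. Since $\Lambda\ge G$,
\begin{equation}\label{eq:error}
\R[H+w]\ge\R[H]-w_0\big(a|\eta_{rr}+\eta_{zz}|+|\eta_t|\big).
\end{equation}
For $r\ge r_1$, the last term is $O(\kappa^{1/2})$, while $\R[H]\ge\sin H\ge c>0$ with $c$ independent of $\kappa$. The right-hand side is thus nonnegative for small $\kappa$.

For $r<r_1$, the last term vanishes unless $-2D\le z\le-D$. In this zone $H=H_\loc$ and $R\kappa\le D\le\rho\le3D$. The last term of \eqref{eq:error} is then at most
\[
C\beta e^{\Lambda t}(\kappa/r)^{1/2}\rho^{-2},
\]
where $C$ is uniform and independent of $R$. Since $y_\loc\le1$ and $z<0$, we also have
\begin{equation}\label{eq:sinlow}
\sin H_\loc\ge y_\loc\ge\tfrac12e^{\Lambda t}Y\rho/r .
\end{equation}
Hence \eqref{eq:innersuper} gives
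\[
\R[H_\loc]\ge\tfrac3{32}a_{\min}\,\beta e^{\Lambda t}(\rho/r)(\kappa/\rho)^{1/4}\rho^{-2}.
\]
The ratio of the error to this lower bound is at most $C(r/\rho)^{1/2}(\kappa/\rho)^{1/4}\le CR^{-1/4}$, which is less than one for large $R$.

\medskip\noindent\emph{The boundary condition.}
We must show that $r(H+w)_r\le0$ at $r=\kappa$. There are two cases.

Suppose that $d\ge-D$. Then $rw_r=-20\beta e^{\Lambda t}$. If $H=H_\loc$ and $\rho\le\rho_1$, then \eqref{eq:innersize} and \eqref{eq:rho1} give
\[
rH_r\le6\beta e^{\Lambda t}\tan\frac\varphi2\,\big(\cos\varphi+\tfrac12\big)_+\le18\beta e^{\Lambda t}.
\]
If $\rho\ge\rho_1/2$, then $rH_r\le3y=O(\kappa)$. The inequality holds in both situations.

Suppose that $d<-D$. For $H_\out$ we have $w=0$ and $rH_r=-\sin H$. For $H_\loc$ we have $\cos\varphi\le-\frac34$, since $R\ge2$, and so $rH_r\le-\frac14\sin H$. This suffices outside the support of $\eta$. On the support, \eqref{eq:sinlow} gives $rH_r\le-\frac18R\beta e^{\Lambda t}$, whereas
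\[
rw_r\le w_0\,r\eta_r\le80\sup|\zeta'|\,\beta e^{\Lambda t}.
\]
The inequality holds for large $R$. This fixes $R$ and proves the claim.

\medskip\noindent\emph{Conclusion.}
Let $B=\min(H_\loc,H_\out)+w$ in the balls $\rho<\rho_0$, and $B=H_\out+w$ elsewhere. By the choice of $M$ and by \eqref{eq:rho1}, $B$ is locally either one of the supersolutions above or the minimum of two of them. It is therefore a supersolution in $\Omega_\kappa$. It lies above $h_\init$ on $\partial\Omega$ and at $t=0$. By comparison,
\[
h^\kappa\le B\le H_\out+(\kappa/r)^{1/2},
\]
and the theorem follows from \eqref{eq:outer}. \qed

\section{Stability estimate}\label{sec:stab}

In this section we show that the singular trajectories determine the solution.

\begin{theorem}\label{thm:unique}
Under (A1), (A3) and (A4) there is at most one $\Gamma$-solution.
\end{theorem}

After dilating $z$ and $t$ we may assume that $A^H=I$. The height of the cylinder plays no role. We first show that a $\Gamma$-solution $h$ is asymptotic to a cone at each point of $\Gamma$. An $L^2$-estimate then follows from a Hardy inequality.

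Fix $j$ and use coordinates centered at $z_j(t)\e_3$, with the north interval on the side $z>0$. Let
\[
\omega=\log\tan(h/2)-\psi_0 .
\]
The substitution $h\mapsto\pi-h$, $z\mapsto-z$ changes $\omega$ into $-\omega$. Each upper bound below therefore has a corresponding lower bound.

\subsection{Comparison with cones.}
Let $K_0=1+G+\sup|\dot z_j|$. By \eqref{eq:P}, if $Y(\rho,t)>0$ satisfies
\begin{equation}\label{eq:Y}
Y_t-\Delta Y\ge K_0\big(Y/\rho+|Y_\rho|\big)
\end{equation}
for $0<\rho<\lambda\le1$, then $2\arctan(Y\tan(\varphi/2))$ is a supersolution in that ball. Inequality \eqref{eq:Y} is preserved by positive linear combinations. For $\lambda\le1/(6K_0)$ and $t\ge t_1$, direct differentiation shows that it holds for
\[
Y_1=1-K_0\rho,\qquad Y_2=\rho^{-1/2},\qquad
Y_3=e^{-(t-t_1)/\lambda^2}\Big(1-\frac\rho{2\lambda}\Big),\qquad Y_4=\rho^2+10(t-t_1)Y_1 .
\]

\begin{lemma}\label{lem:bounded}
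There is $\lambda_0>0$ such that $\omega$ is bounded for $\rho\le\lambda_0$ and $0\le t\le T$. Outside any neighborhood of $\Gamma$ we have $\sin h\le Cr$. If $\lambda\le\lambda_0$, if $Y$ is a positive linear combination of $Y_1,Y_3,Y_4$, and if $e^\omega\le Y$ on the parabolic boundary of $\{\rho<\lambda\}\times(t_1,t_2)$, then $e^\omega\le Y$ in this cylinder.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:outer} with $b=1$ and with an interval $J$ whose closure stays away from $S$. Condition \eqref{eq:sep} holds for $h$ and $H_\out$. Indeed, near the axis $h$ is small for $\xi$ in a neighborhood of $\overline J$, by continuity, and $H_\out$ is close to $\pi$ for all other $\xi$. Hence $h\le H_\out$.

The constants in \eqref{eq:outer} are uniform, so we may let $J$ increase to the whole north interval. Together with the same argument for south intervals, this gives $\sin h\le Cr$ away from $\Gamma$. By \eqref{eq:tan} it also gives $\tan(h/2)\le C\tan(\varphi/2)$ on a small sphere $\rho=\lambda_0$. By (A3), the same bound holds inside the sphere at $t=0$.

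Let $\rho_\delta,\varphi_\delta$ be polar coordinates about $\delta\e_3$, for small $\delta>0$. Since $\varphi_\delta\ge\varphi$, the supersolution
\[
H=2\arctan\big(2C\,Y_1(\rho_\delta)\tan(\varphi_\delta/2)\big)
\]
lies above $h$ on the parabolic boundary. Near the axis, $h$ is small for $z\ge\delta/2$, and $H$ is close to $\pi$ for $z\le\delta/2$. Lemma~\ref{lem:comp} gives $h\le H$. Letting $\delta\to0$ shows that $\omega$ is bounded above, and by symmetry it is bounded below.

For the last claim we use the supersolution associated with $Y+\delta Y_2$. It lies above $h$ near the center, because $\omega$ is bounded, and \eqref{eq:sep} holds elsewhere. Apply Lemma~\ref{lem:comp} and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:limit}
For every $t_0\in[0,T)$ there is $\sigma\in\mathbb R$ such that $\omega(x,t)\to\sigma$ as $\rho\to0$ and $t\downarrow t_0$, including $t=t_0$.
\end{lemma}

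\begin{proof}
We first show that $\omega(\cdot,t_0)$ has a limit at the center. For $t_0=0$ this is (A4), so let $t_0>0$. For small $\lambda$, put $Q_\lambda=\{\rho<\lambda\}\times(t_0-\lambda^2,t_0]$.

Rescale $Q_{3\lambda}$ parabolically so that $\lambda$ becomes one and $t_0$ becomes zero. We regard $r$ as the radial variable in $\mathbb R^4$, and write $\Delta_5=\Delta+2r^{-1}\partial_r$ for the Laplacian in $\mathbb R^5$. On the set $\{\frac14<\rho<3,\ \varphi<3\pi/4\}$, the function $U=h/r$ is bounded above and below by positive constants. It satisfies
\[
U_t=\Delta_5U+O(\lambda)U_z+\frac{2h-\sin2h}{2r^3}+\lambda^2\frac{F(h)}r .
\]
The last two terms are bounded. The axis has codimension four in $\mathbb R^5$ and is removable for bounded solutions. By interior estimates \cite{LSU}, $U$ is locally bounded in $W^{2,1}_p$ for all $p<\infty$, uniformly in $\lambda$. The same holds for $(\pi-h)/r$ where $\varphi>\pi/4$.

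Since $\omega$ is a smooth function of these quotients, $r^2$ and $z$, it belongs to $W^{2,1}_p$ and has a uniformly bounded gradient on $\{\frac12<\rho<2\}\times(-5,0]$. By \eqref{eq:P},
\[
\omega_t=\Delta\omega+\cos h\,(2\nabla\psi_0+\nabla\omega)\cdot\nabla\omega+O(\lambda)
=\Delta_5\omega+\mathbf b\cdot\nabla\omega+O(\lambda).
\]
The drift $\mathbf b$ is bounded, because $\cos h\cos\varphi=1-O(r^2)$.

Let $M$ and $m$ be the supremum and infimum of $\omega$ over $Q_{3\lambda}$. By symmetry we may assume that $\omega\le\frac12(M+m)$ at some point with $\rho=1$ and $t=-4$. We apply the parabolic Harnack inequality with bounded drift and right-hand side \cite{ArS} to $M-\omega$. In the original variables it gives
\[
\omega\le M':=M-c(M-m)+C\lambda\qquad\text{for }\rho=\lambda,\quad t_0-3\lambda^2\le t\le t_0 .
\]
If $M'\ge M$, then $M-m\le C\lambda$. Otherwise we apply Lemma~\ref{lem:bounded} with $t_1=t_0-3\lambda^2$ and
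\[
Y=(1+2K_0\lambda)e^{M'}Y_1+2(e^M-e^{M'})Y_3 .
\]
Since $2Y_3\le2e^{-2}<\frac12$ in $Q_\lambda$, we get $e^\omega\le\frac12(e^M+e^{M'})+C\lambda$ there. As $\omega$ is bounded, both cases give
\[
\osc_{Q_\lambda}\omega\le(1-c)\osc_{Q_{3\lambda}}\omega+C\lambda
\]
with a new constant $c>0$. Hence $\omega(\cdot,t_0)$ has a limit $\sigma$.

Given $\delta>0$, choose $\lambda$ so small that $e^{\omega(\cdot,t_0)}\le e^{\sigma+\delta}Y_1$ for $\rho\le\lambda$. Lemma~\ref{lem:bounded} with $t_1=t_0$ gives
\[
e^\omega\le e^{\sigma+\delta}Y_1+C\lambda^{-2}Y_4\qquad\text{for }\rho\le\lambda,\ t\ge t_0 .
\]
The right-hand side tends to $e^{\sigma+\delta}$ as $\rho\to0$ and $t\downarrow t_0$. The lower bound is symmetric.
\end{proof}

\subsection{$L^2$-estimate.}
Differentiating the family \eqref{eq:cone} in $\sigma$ shows that $\sin h_\sigma$ is annihilated by $-\Delta+r^{-2}\cos2h_\sigma$. It is homogeneous of degree zero, so the positive function $\Psi=\rho^{-1/2}\sin h_\sigma$ satisfies
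\[
-\Delta\Psi+\frac{\cos2h_\sigma}{r^2}\Psi=\frac\Psi{4\rho^2}.
\]
Writing $u=\Psi\,(u/\Psi)$ and integrating by parts, we obtain
\begin{equation}\label{eq:hardy}
\int|\nabla u|^2+\frac{\cos2h_\sigma}{r^2}u^2\ \ge\ \frac14\int\frac{u^2}{\rho^2}
\end{equation}
for smooth $u$ with compact support away from the axis. By density, \eqref{eq:hardy} holds for all compactly supported $u\in H^1$ with $u/r\in L^2$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $h^{(1)}$ and $h^{(2)}$ be $\Gamma$-solutions. Let $[0,t_0]$ be the largest interval on which they agree, and suppose that $t_0<T$.

By Lemma~\ref{lem:bounded}, the difference $v=h^{(1)}-h^{(2)}$ satisfies $v\in H^1_0(\Omega)$ and $v/r\in L^2$, with bounds independent of $t$. It can therefore be used as a test function, and
\begin{equation}\label{eq:diff}
\frac12\frac d{dt}\int v^2+\int|\nabla v|^2+\frac{\cos2\hat h}{r^2}v^2\ \le\ G\int v^2,
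\end{equation}
where $\hat h$ lies between $h^{(1)}$ and $h^{(2)}$.

At each Bloch point the two solutions have the same limit $\sigma$ in Lemma~\ref{lem:limit}. Given $\delta>0$, in a small ball around that point and for $t-t_0$ small we have
\[
|\log\tan(\hat h/2)-\psi_0-\sigma|\le\delta .
\]
Since $\sin h=\sech\psi$, it follows that $\sin\hat h\le e^\delta\sin h_\sigma$ and $\sin h_\sigma\le e^{|\sigma|}\sin\varphi$. For small $\delta$ this gives
\[
\frac{\cos2\hat h}{r^2}\ \ge\ \frac{\cos2h_\sigma}{r^2}-\frac{2(e^{2\delta}-1)e^{2|\sigma|}}{\rho^2}\ \ge\ \frac{\cos2h_\sigma}{r^2}-\frac1{4\rho^2}.
\]
Away from the Bloch points, $r^{-2}\cos2\hat h\ge-C$ by Lemma~\ref{lem:bounded}.

Choose cutoffs with $\sum_{j=0}^N\chi_j^2=1$, where for $j\ge1$ the function $\chi_j$ is supported in the $j$th ball and equals one near its center. We use the identity
\[
\int|\nabla v|^2=\sum_j\int|\nabla(\chi_jv)|^2-\int v^2\sum_j|\nabla\chi_j|^2,
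\]
and apply \eqref{eq:hardy} to $\chi_jv$ for $j\ge1$. Then \eqref{eq:diff} gives $\frac d{dt}\int v^2\le C\int v^2$ for a short time after $t_0$. Hence $v=0$ on a longer interval, which is a contradiction.
\end{proof}

\section{Order of the limits}\label{sec:order}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
The cone satisfies (A3) and (A4) and is itself a $\Gamma$-solution. The first statement therefore follows from Theorem~\ref{thm:main}.

For the second statement we adapt the argument of Coron \cite{Cor}. By Lemma~\ref{lem:hom}, the limit $\eps\to0$ gives the solution $h^\kappa$ of \eqref{eq:prob} with $A=A^H$, and we may again assume that $A^H=I$. Let
\[
e(h)=\tfrac12\big(|\nabla h|^2+r^{-2}\sin^2h\big).
\]
Suppose that $h^\kappa\to h_\sigma$ on $[0,\tau]$ along a sequence $\kappa\to0$. The energy identity reads
\[
\int_{\Omega_\kappa}e(h^\kappa(t))+\int_0^t\!\!\int_{\Omega_\kappa}(h^\kappa_t)^2=\int_{\Omega_\kappa}e(h_\sigma).
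\]
By lower semicontinuity, $h^\kappa_t\to0$ in $L^2$ and the energies converge. Consequently $\nabla h^\kappa$ and $r^{-1}\sin h^\kappa$, extended by zero, converge strongly in $L^2(\Omega\times(0,\tau))$.

For $t>0$ the solution $h^\kappa$ is smooth up to $r=\kappa$, away from $\partial\Omega$. Multiply its equation by $uh^\kappa_z$, where $u=u(\rho)$ is a cutoff with compact support in $\Omega$ that equals one near the origin. No boundary terms arise, and
\[
\int_{\Omega_\kappa}uh^\kappa_th^\kappa_z=\int_{\Omega_\kappa}e(h^\kappa)u_z-h^\kappa_z\nabla h^\kappa\cdot\nabla u .
\]
We integrate in time and let $\kappa\to0$. Since $\nabla h_\sigma\cdot\nabla u=0$ and $e(h_\sigma)=r^{-2}\sin^2h_\sigma$, the substitution $s=\psi_0(\varphi)$ gives
\[
0=\int e(h_\sigma)u_z\,dx=2\pi\int_{-\infty}^\infty\sech^2(s+\sigma)\tanh s\,ds=2\pi\int_{-\infty}^\infty\sech^2s\,\tanh(s-\sigma)\,ds .
\]
The last integral is strictly decreasing in $\sigma$ and vanishes at $\sigma=0$. This contradicts $\sigma\ne0$.
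\end{proof}

\end{document}
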